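\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A (Cook \cite{Cook})}
\newtheorem*{thmB}{Theorem B (Wiener \cite{Wi}, Stein \cite{St69})}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}
\title[Endpoint inequalities for Birch hypersurfaces]{Two-Sided Endpoint Inequalities for the Maximal Function of a Birch Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

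\begin{abstract}
Let $P$ be an integral form of degree $d>1$ in $n$ variables which satisfies the hypotheses of Birch's theorem, and let $A_*$ be the maximal function of the averages over the integer zeros of $P$ in the cubes $[-N,N]^n$. Cook proved that $A_*$ is bounded on $\ell^p$ exactly when $p>1$. We prove an $L\log L$ inequality for $A_*$ at $p=1$, together with its reverse. It follows that
\[
\|A_*f\|_{\ell^p}\approx\frac{p}{p-1}\,\|f\|_{\ell^p}
\]
for every nonnegative $f$, uniformly in $1<p<\infty$. We also show that $A_*$ is never of weak type $(1,1)$. The corresponding ergodic averages converge almost everywhere on $L\log L$, and in an ergodic system the maximal function of $f\geq0$ is integrable if and only if $f\in L\log L$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results}
In \cite{Cook} Cook obtained a maximal theorem for the integer zeros of a form in many variables. Let $P$ be an integral form of degree $d>1$ in $n$ variables, let $[N]=\{-N,\dots,N\}$, and let $r(N)$ be the number of zeros of $P$ in $[N]^n$. For $f:\Z^n\to\C$ put
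\[
A_Nf(y)=\frac1{r(N)}\sum_{x\in[N]^n;\,P(x)=0}f(y-x),\qquad A_*f(y)=\sup_{N\geq1}|A_Nf(y)|.
\]
The Birch rank $\cB(P)$ is the codimension of $\{z\in\C^n:\nabla P(z)=0\}$. The form is called \emph{regular} if $\cB(P)>(d-1)2^d$ and $P$ has a nonsingular zero in every completion of $\Q$. Birch's theorem \cite{Bi} then gives $r(N)\approx N^{n-d}$.

\begin{thmA}
For a regular form, $A_*$ is bounded on $\ell^p$ precisely when $p>1$.
\end{thmA}

The proof builds on the work of Bourgain \cite{Bou}, of Magyar, Stein, and Wainger \cite{MSW}, and of Magyar \cite{Mag}. As the range of $p$ cannot be enlarged, the remaining question is how $A_*$ behaves at and near $p=1$. The model for an answer is the Hardy--Littlewood maximal function $M$, formed on $\Z^n$ with centered cubes.

\begin{thmB}
There is a constant $C$ such that, for all $f\geq0$ and $\alpha>0$,
\[
\frac1C\sum_{\Z^n} f\log^+\frac{f}{C\alpha}\leq\sum_{\Z^n}(Mf-\alpha)_+\leq C\sum_{\Z^n} f\log^+\frac{Cf}{\alpha}.
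\]
\end{thmB}

One proves this by integrating the weak type $(1,1)$ inequality and its reverse. For singular averages this route is often closed. Weak type $(1,1)$ fails along the squares, by Buczolich and Mauldin \cite{BM}, and along higher powers and the primes, by LaVictoire \cite{LaV}. Lai and Liu \cite{LL1} recently showed that it fails for the Euclidean lacunary spherical maximal function. In the positive direction, Seeger, Tao, and Wright \cite{STW} proved weak type $L\log\log L$ bounds for a class of Euclidean singular averages. For an arithmetic example, Mousavi \cite{Mou} bounds the $L^p$ norm of the maximal function along prime squares by $\exp(\frac{C}{p-1}\log\frac e{p-1})$. We do not know of an earlier endpoint estimate for $A_*$; see \cite{CH} for a discussion of related endpoint problems.

Our main result is that both halves of Theorem B hold for $A_*$.

\begin{thm}\label{main}
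Let $P$ be a regular form. There is a constant $C=C(P)$ such that, for all $f:\Z^n\to[0,\infty)$ and $\alpha>0$,
\begin{equation}\label{LlogL}
\frac1C\sum_{\Z^n} f\log^+\frac{f}{C\alpha}\leq\sum_{\Z^n}(A_*f-\alpha)_+\leq C\sum_{\Z^n} f\log^+\frac{Cf}{\alpha}.
\end{equation}
Moreover, for all such $f$ and all $1<p<\infty$,
\begin{equation}\label{norm}
\frac1C\,\frac p{p-1}\|f\|_{\ell^p}\leq\|A_*f\|_{\ell^p}\leq C\,\frac p{p-1}\|f\|_{\ell^p}.
\end{equation}
\end{thm}

The upper bounds extend to complex $f$, since $A_*f\leq A_*|f|$. Thus the operator norm in Theorem A has exact order $p/(p-1)$, and every nonnegative function attains this order. The analogy with $M$ does not extend to the weak type inequality.

\begin{thm}\label{weak}
For no regular form is $A_*$ of weak type $(1,1)$. More precisely, suppose that $\varphi:[0,\infty)\to[0,\infty)$ is nondecreasing and that
\begin{equation}\label{orlicz}
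\#\{y:A_*f(y)>1\}\leq\sum_{\Z^n}f\varphi(f)\qquad\text{for all }f\geq0.
\end{equation}
Then $\varphi(t)\gtrsim\log\log\log t/\log\log\log\log t$ for all large $t$.
\end{thm}

Theorem \ref{main} gives \eqref{orlicz} with $\varphi(t)=C\log^+(Ct)$. While the strong type endpoint is settled by \eqref{LlogL}, we do not determine the smallest $\varphi$ in the weak type inequality.

Given a measure preserving action $(T^x)_{x\in\Z^n}$ on a probability space, define
\[
\cA_Nf=\frac1{r(N)}\sum_{x\in[N]^n;\,P(x)=0}f\circ T^{-x},\qquad \cA_*f=\sup_{N\geq1}|\cA_Nf|.
\]

\begin{thm}\label{erg}
Let $P$ be a regular form.
\begin{enumerate}
\item[(a)] If $f\in L\log L$, then $\cA_*f\in L^1$ and $\cA_Nf$ converges almost everywhere.
\item[(b)] If the action is ergodic, $f\geq0$, and $\cA_*f\in L^1$, then $f\in L\log L$.
\item[(c)] For the translation action on $\widehat\Z^n=\prod_p\Z_p^n$ there is $f\in L^1$ with $\cA_*f=\infty$ almost everywhere.
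\end{enumerate}
\end{thm}

\subsection{Overview}
The proof of Theorem A collects the major arcs under factorial denominators and interpolates between $\ell^2$ and exponents near $1$. We instead let the denominator depend on the function. Theorem A is not used. The steps are as follows.

\smallskip
i): For each modulus $q$ the circle method expands the kernel of $A_N$ \emph{relative to $q$}, a rational frequency $\theta$ being classified by the denominator of $q\theta$. The case $q=1$ is the usual grouping by denominators, as in \cite{LL2}. Our arithmetic input is that the terms are summable uniformly in $q$, in a weighted norm which records the distribution of the zeros modulo $q$.

ii): A function which lives on a progression of step $q$, and is not much denser on any subprogression, then satisfies an $\ell^1$ maximal inequality with no loss.

iii): A stopping time argument splits any function into logarithmically many generations of such pieces, which gives the upper bound. This is related to the stopping times of \cite{STW} and to the extraction of spread families in combinatorics \cite{KZ}.

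iv): The lower bound is reduced to the real cone $P=0$. There we show that, for a positive proportion of the Calder\'on--Zygmund scales of $f$, the scale can be recovered from a typical point reached by the average. The device is a cumulative sum statistic of the kind used to detect change points \cite{Pa}.

\smallskip
For Theorem \ref{weak} we use, as in \cite{BM,LaV}, that the averaging set occupies few residue classes. The recursion which exploits this is modeled on a construction of Ornstein \cite{Or68}, as presented by Tao \cite{Tao}. Part (b) of Theorem \ref{erg} is the analogue of Ornstein's converse \cite{Or71} to the dominated ergodic theorem.

Section 2 states the auxiliary results, and section 3 deduces Theorem \ref{main} from them. They are proved in sections 4 to 7. Sections 8 and 9 contain the proofs of Theorems \ref{weak} and \ref{erg}.

\section{Preliminary results}

The regular form $P$ is fixed from now on. Put $c_0=\cB(P)(d-1)^{-1}2^{1-d}>2$ and fix
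\[
2<c<c_0,\qquad 0<2\gamma<\min(1,c-2),\qquad \eta=1/(4n+10).
\]
Implied constants may depend on $P$, $c$, and $\gamma$. The letter $\delta$ denotes a small positive constant which may change between statements. We write $Z_q=\Z/q\Z$ and $e(t)=e^{2\pi it}$. All Fourier transforms are taken with the kernel $e(x\cdot\xi)$, and for periodic $w$ on $\Z^n$ the coefficient $\widehat w(\theta)$ is the mean of $w(x)e(x\cdot\theta)$. The mass of a function $g$ on a set $B$ is $g(B)$. The least common denominator of a rational vector $\theta$ is $\den\theta$. On $\R^n$ the letter $M$ denotes the usual Hardy--Littlewood maximal function.

\subsection{Exponential sums}
For $u\in\Q/\Z$ and $\theta\in(\Q/\Z)^n$ let $F(u,\theta)$ be the mean of the periodic function $e(uP(x)+\theta\cdot x)$. Also put
\[
I(t,\xi)=\int_{[-1,1]^n}e(tP(z)+\xi\cdot z)\,dz,\qquad S_N(\alpha,\xi)=\sum_{x\in[N]^n}e(\alpha P(x)+\xi\cdot x).
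\]
The major arcs $\mathfrak M\subset\R/\Z$ consist of the points $u+tN^{-d}$ with $\den u\leq N^\eta$ and $|t|\leq N^\eta$.

\begin{lemma}[Birch]\label{birch}
Uniformly in $\theta$ and $\xi$ we have $|F(u,\theta)|\lesssim(\den u)^{-c}$, $|I(t,\xi)|\lesssim(1+|t|)^{-c}$, and
\[
\int_{(\R/\Z)\setminus\mathfrak M}|S_N(\alpha,\xi)|\,d\alpha\lesssim N^{n-d-\delta}.
\]
The numbers $\fS=\sum_uF(u,0)$ and $\fJ=\int_\R I(t,0)\,dt$ are positive, and $r(N)=\fS\fJ N^{n-d}(1+O(N^{-\delta}))$.
\end{lemma}

These are Lemmas 5.4, 5.2, and 4.4 and the main theorem of \cite{Bi}, with a linear term in the phase as in \cite{Mag,Cook}. That term disappears at the first Weyl differencing. For the uniformity of the bound on $I$, note that integration by parts gives
\begin{equation}\label{parts}
|I(t,\xi)|\lesssim(1+|t|)/|\xi|.
\end{equation}
One may therefore assume $|\xi|\leq(1+|t|)^{c+1}$, and then Birch's comparison of $I$ with a sum whose length is a large power of $1+|t|$ applies.

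Since $e(uP(x))$ has period $\den u$, we have $F(u,\theta)=0$ unless $\den\theta\mid\den u$, an observation used in \cite{Cook}. The measure $Q\1_{Q\mid P(x)}\,dx$ on $\widehat\Z^n$ has Fourier coefficients $\sum_{\den u\mid Q}F(u,\theta)$. Along $Q=j!$ these measures therefore converge to $\fS\nu$, where $\nu$ is a probability measure with
\begin{equation}\label{nuhat}
\widehat\nu(\theta)=\fS^{-1}\sum_uF(u,\theta),\qquad|\widehat\nu(\theta)|\lesssim(\den\theta)^{1-c}.
\end{equation}
By the Chinese remainder theorem $\nu$ is a product of probability measures $\nu_p$ on $\Z_p^n$. Here $\fS_p\nu_p$ is the limit of $p^l\1_{p^l\mid P(x)}\,dx$, and the local density $\fS_p=1+O(p^{1-c})$ is positive. We write
\[
W_q(x)=\nu(x+q\widehat\Z^n).
\]

Similarly, inserting Fej\'er weights in the integral over $t$ shows that
\[
\widehat\sigma(\xi)=\fJ^{-1}\int_\R I(t,\xi)\,dt
\]
defines a probability measure $\sigma$ on $[-1,1]^n$. Near a nonsingular zero of $P$ inside the cube, $\fJ\sigma$ is surface measure on $P=0$ divided by $|\nabla P|$. Lemma \ref{birch} and \eqref{parts}, used on either side of $|t|=|\xi|^{1/3}$, give
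\begin{equation}\label{sighat}
|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-1/3}.
\end{equation}
We write $\sigma_N$ for the image of $\sigma$ under dilation by $N$.

We need a version of \eqref{nuhat} which is relative to a modulus. Define
\[
\rho(q,m)=\max_{\den(q\theta)=m}\big\|\,\E_\nu[\,e(\theta\cdot x)\mid x\bmod q\,]\,\big\|_{L^2(\nu)}.
\]

\begin{lemma}\label{relative}
We have $\sum_{m\geq1}m^\gamma\rho(q,m)\lesssim1$, uniformly in $q$.
\end{lemma}

\subsection{Approximations}
Let $\omega_N$ be the convolution kernel of $A_N$, and let $\phi_Q(z)=Q^{-n}\prod_i(1-|z_i|/Q)_+$. For $x\in\Z^n$ define
\[
w_{q,m}(x)=\sum_{\den(q\theta)=m}\widehat\nu(\theta)e(-\theta\cdot x),\qquad K_N^{q,m}(x)=w_{q,m}(x)\,(\sigma_N*\phi_{qm})(x),
\]
where $\theta$ runs over $(\Q/\Z)^n$. The function $w_{q,m}$ has period $qm$, and $\|\widehat w_{q,m}\|_\infty\lesssim m^{1-c}$.

\begin{lemma}\label{approx}
For all $q\leq N^\eta$ we have
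\[
\omega_N=\sum_{m\leq N^\eta}K_N^{q,m}+E_N^q,\qquad\|\widehat{E_N^q}\|_\infty\lesssim N^{-\delta}.
\]
\end{lemma}

On slowly varying functions only the real density matters. For $g$ on $\Z^n$ let $g^\sharp$ be the function on $\R^n$ equal to $g(y)$ on $y+[0,1)^n$. Let $\chi_R$ be the uniform probability measure on $[R]^n$.

\begin{lemma}\label{compare}
For integers $R\geq1$ and finitely supported $g$,
\[
\Big\|\sup_{2^k\geq R}\big|(A_{2^k}(\chi_R*g))^\sharp-\sigma_{2^k}*(\chi_R*g)^\sharp\big|\Big\|_{L^2(\R^n)}\lesssim R^{-\delta}\|g\|_2.
\]
\end{lemma}

\subsection{Continuous maximal function estimates}
By \eqref{sighat} and the theorem of Duoandikoetxea and Rubio de Francia (\cite{DR}, Theorem A), every lacunary sequence $(N_i)$ satisfies
\begin{equation}\label{lac}
\big\|\sup_i|\sigma_{N_i}*f|\big\|_{L^2(\R^n)}\lesssim\|f\|_{L^2(\R^n)},
\end{equation}
with a constant depending on the sequence. We also need an inequality in the other direction.

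\begin{lemma}\label{reverse}
If $f\geq0$ is bounded and compactly supported on $\R^n$, then
\[
\int_{\{Mf>1\}}\sup_{k\in\Z}\sigma_{2^k}*f\gtrsim\int f\log^+f.
\]
\end{lemma}

\subsection{A weighted $\ell^2$ estimate}
A \emph{grid} of step $q$ and length $L$ is a set $y+q\{0,\dots,L-1\}^n\subset\Z^n$. Let $0\leq g_{k_0}\leq\dots\leq g_h$ be finitely supported functions, where $k_0\geq0$. We call this sequence \emph{$\Lambda$-spread} if
\begin{equation}\label{spread}
g_k(B)\leq\Lambda2^{\gamma k}L^{n-\gamma}
\end{equation}
for each $k$ and each grid $B$ whose step $q$ and length $L$ satisfy $qL\leq2^k$.

\begin{lemma}\label{weighted}
Let $(g_k)_{k_0\leq k\leq h}$ be $\Lambda$-spread, with $g_h$ supported in $q\Z^n$. Then the function $K_*=\sum_{m\geq1}\max_k|K^{q,m}_{2^k}*g_k|$ vanishes wherever $W_q$ does, and
\[
\sum_{x:\,W_q(x)>0}\frac{K_*(x)^2}{W_q(x)}\lesssim\Lambda q^\gamma\|g_h\|_1.
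\]
\end{lemma}

\section{Proof of Theorem \ref{main}}

In proving \eqref{LlogL} we may assume, by homogeneity and monotone convergence, that $\alpha=1$ and that $f$ has finite support.

\subsection{The upper bound}
The main step is to show that, for integers $s\geq1$,
\begin{equation}\label{bounded}
\sum(A_*f-2^{-s})_+\lesssim s\|f\|_1\qquad\text{when }0\leq f\leq1.
\end{equation}
Fix $s$ and put $k_0=C_0s$, where $C_0$ is a large integer depending on $P$. For $h\geq k_0$ write $A^{(h)}g=\max_{k_0\leq k\leq h}A_{2^k}g$. Call a pair $(g,h)$ \emph{$\Lambda$-heavy} if $0\leq g\leq1$, the function $g$ is supported on a grid with $qL\leq2^h$, and $\|g\|_1>\Lambda2^{\gamma h}L^{n-\gamma}$. In that case
\begin{equation}\label{heavy}
\Lambda q^\gamma L^n\leq\Lambda2^{\gamma h}L^{n-\gamma}<\|g\|_1\leq L^n.
\end{equation}
In particular there are no $1$-heavy pairs.

Given a finitely supported $0\leq g\leq1$, an integer $h\geq k_0$, and a threshold $\Lambda$, we extract heavy pairs as follows. Let $k$ run through $h,h-1,\dots,k_0$. At time $k$, as long as the remaining function violates \eqref{spread} on some grid with $qL\leq 2^k$, remove its restriction $g'$ to that grid and record the pair $(g',k)$. Each removal shrinks the support, so this stops. Let $g_k$ be what remains at the end of time $k$.

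The sequence $(g_k)$ is $\Lambda$-spread and the recorded pairs $(g',k')$ are $\Lambda$-heavy. Since $g=g_k+\sum_{k'\geq k}g'$, we have
\begin{equation}\label{extract}
A^{(h)}g\leq\max_{k_0\leq k\leq h}A_{2^k}g_k+\sum_{(g',k')}A^{(k')}g',\qquad\sum_{(g',k')}\|g'\|_1\leq\|g\|_1.
\end{equation}

\begin{lemma}\label{piece}
Let $\Lambda\geq2^{-s}$, let $(g,h)$ be $\Lambda$-heavy, and let $(g_k)_{k_0\leq k\leq h}$ be $2\Lambda$-spread with $g_h\leq g$. Then $\|\max_kA_{2^k}g_k\|_1\lesssim\|g\|_1$.
\end{lemma}

\begin{proof}
After a translation $g$ is supported on $q\{0,\dots,L-1\}^n$. If $2^k\geq qL$, then \eqref{spread} applies to this grid and gives
\[
\|A_{2^k}g_k\|_1=\|g_k\|_1\leq2\Lambda2^{\gamma k}L^{n-\gamma}\leq2^{1-\gamma(h-k)}\|g\|_1.
\]
These terms sum to $O(\|g\|_1)$.

If $2^k<qL$, then $A_{2^k}g_k$ is supported in $D=[-qL,2qL)^n$. By \eqref{heavy} we have $q\leq2^{s/\gamma}\leq2^{\eta k_0}$, so Lemma \ref{approx} gives $A_{2^k}g_k\leq K_*+|E^q_{2^k}*g_k|$. Since $W_q(D)=(3L)^n$, the Cauchy--Schwarz inequality, Lemma \ref{weighted}, and \eqref{heavy} give
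\[
\sum_DK_*\lesssim\big(L^n\Lambda q^\gamma\|g\|_1\big)^{1/2}\leq\|g\|_1.
\]
For the errors we use $\|g_k\|_2^2\leq\|g\|_1$ and $L^n\leq2^s\|g\|_1$ to get
\[
\sum_{k\geq k_0}\sum_D|E^q_{2^k}*g_k|\lesssim(qL)^{n/2}2^{-\delta k_0}\|g\|_1^{1/2}\leq2^{ns/(2\gamma)+s/2-\delta k_0}\|g\|_1.
\]
This is at most $\|g\|_1$ when $C_0$ is large.
\end{proof}

Let $C(\Lambda)$ be the supremum of $\|A^{(h)}g\|_1/\|g\|_1$ over $\Lambda$-heavy pairs, with $C(1)=0$. Run the extraction on such a pair with threshold $2\Lambda$. Then \eqref{extract} and Lemma \ref{piece} give $C(\Lambda)\leq C(2\Lambda)+O(1)$ for $\Lambda\geq2^{-s}$. Hence $C(2^{-s})\lesssim s$.

Now let $0\leq f\leq1$ and run the extraction on $(f,h)$ with threshold $2^{-s}$, obtaining a sequence $(f_k)$. Lemmas \ref{approx} and \ref{weighted} with $q=1$ give
\[
\big\|\max_kA_{2^k}f_k\big\|_2^2\lesssim(2^{-s}+2^{-2\delta k_0})\|f\|_1\lesssim2^{-s}\|f\|_1.
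\]
We have $A_Nf\lesssim A_{2^k}f$ for $2^{k-1}<N\leq2^k$, and each of the $k_0$ scales below $2^{k_0}$ contributes $\|f\|_1$ in $\ell^1$. Therefore $\max_{N\leq2^h}A_Nf\leq F_1+F_2$, where $F_1,F_2\geq 0$,
\[
\|F_1\|_1\lesssim s\|f\|_1,\qquad\|F_2\|_2^2\lesssim2^{-s}\|f\|_1.
\]
As $(F_1+F_2-2^{-s})_+\leq F_1+2^sF_2^2$, letting $h\to\infty$ proves \eqref{bounded}.

For general $f\geq0$ put $f^{(j)}=f\1_{2^{j-1}<f\leq2^j}$ for $j\geq0$. Then
\[
(A_*f-1)_+\leq\sum_{j\geq0}(A_*f^{(j)}-2^{-j-2})_+.
\]
Applying \eqref{bounded} to $2^{-j}f^{(j)}$ with $s=2j+2$, we obtain
\[
\sum(A_*f-1)_+\lesssim\sum_{j\geq0}(j+1)\|f^{(j)}\|_1\lesssim\sum f\log^+(4f).
\]

\subsection{The lower bound}
We prove the stronger, localized inequality
\begin{equation}\label{local}
\sum_{\{Mf>1\}}(A_*f-1)_+\gtrsim\sum f\log^+(f/C).
\end{equation}

\begin{lemma}\label{class}
There are constants $0<\kappa<1$ and $s_0\geq1$ with the following property. If $s\geq s_0$ and $f$ is finitely supported, with nonzero values in $(2^s,2^{2s}]$, then
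\[
\sum_{\{Mf>1\}}(A_*f-2^{\kappa s})_+\gtrsim s\|f\|_1.
\]
\end{lemma}

\begin{proof}
Let $\delta\leq1$ be the exponent in Lemma \ref{compare}. Put $T=2^{\lceil\kappa s\rceil}$, with $\kappa$ small in terms of $n$ and $\delta$. Consider the maximal dyadic cubes $D\subset\Z^n$ on which the mean of $f$ exceeds $T^2$. They cover the support of $f$, and $2^s<f(D)\leq2^nT^2|D|$. Their sides therefore satisfy $\ell(D)\geq2^{s/2n}T$.

Let $R(D)$ be the largest power of $T$ not exceeding $\min(\ell(D),2^{3s/\delta})$. It takes $O(1)$ values. After discarding all but a fixed proportion of the mass of $f$, we may assume that $f$ is supported on cubes having a common value $R(D)=R\geq2^{s/2n}$. Put $f_1=\chi_R*f$ and $f_2=\chi_R*f_1$. We claim that
\begin{equation}\label{sup}
\|f_1\|_\infty\lesssim R^\delta.
\end{equation}
If $RT\leq2^{3s/\delta}$, then all our cubes have $R\leq\ell(D)<RT$. A translate of $[R]^n$ meets $O(1)$ of them, so $f_1\lesssim T^{n+2}\leq R^\delta$. Otherwise $R\geq2^{2s/\delta}$, and $f_1\leq2^{2s}\leq R^\delta$.

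The support of $f_2$ has at most $5^n\sum|D|\lesssim T^{-2}\|f\|_1$ points. By Jensen's inequality $\sum f_2\log^+(f_2/T)\gtrsim s\|f\|_1$. Let $\Omega=\{Mf_2^\sharp>T\}$, so that $|\Omega|\lesssim\|f\|_1/T$. Lemma \ref{reverse}, applied to $f_2^\sharp/T$, gives
\[
\int_\Omega\sup_{k\in\Z}\sigma_{2^k}*f_2^\sharp\gtrsim s\|f\|_1.
\]
At a point $z$, the supremum over $2^k<R$ is $O(R^{-n})$ times the mass of $f$ within distance $O(R)$ of $z$. These scales contribute $O(\|f\|_1)$. In the other scales we may replace $\sigma_{2^k}*f_2^\sharp$ by $(A_{2^k}f_2)^\sharp$, since by Lemma \ref{compare} and \eqref{sup} the cost is
\[
\lesssim|\Omega|^{1/2}R^{-\delta}\|f_1\|_2\lesssim\|f\|_1.
\]
So $\int_\Omega(A_*f_2)^\sharp\gtrsim s\|f\|_1$ if $s_0$ is large. Next,
\[
A_*f_2\leq T+\chi_R*\chi_R*(A_*f-T)_+,\qquad T|\Omega|\lesssim\|f\|_1.
\]
It follows that $(A_*f-T)_+$ has mass $\gtrsim s\|f\|_1$ on the lattice points $y$ for which some $z\in\Omega$ has $|y-z|_\infty\leq3R$. Since $f_2$ is an average of $f$ at scale $R$, such points satisfy $Mf(y)\gtrsim Mf_2^\sharp(z)>T$. Hence $Mf(y)>1$ there.
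\end{proof}

For general $f$, apply the lemma with $s_j=2^js_0$ to the restriction $f^{(j)}$ of $f$ to $\{2^{s_j}<f\leq2^{2s_j}\}$. As $A_*f^{(j)}\leq\min(A_*f,2^{2s_j})$, we get
\[
s_j\|f^{(j)}\|_1\lesssim\int_{2^{\kappa s_j}}^{2^{2s_j}}\#\{y:Mf(y)>1,\ A_*f(y)>t\}\,dt.
\]
These intervals of integration have bounded overlap. Summing over $j\geq0$ proves \eqref{local}, and with it \eqref{LlogL}.

\subsection{The $\ell^p$ norms}
Multiply \eqref{LlogL} by $\alpha^{p-2}$ and integrate, using
\[
\int_0^\infty\alpha^{p-2}(t-\alpha)_+\,d\alpha=\frac{t^p}{p(p-1)},\qquad\int_0^\infty\alpha^{p-2}\log^+\frac t\alpha\,d\alpha=\frac{t^{p-1}}{(p-1)^2}.
\]
With $p'=p/(p-1)$ this gives $C^{-p}p'\|f\|_p^p\leq\|A_*f\|_p^p\leq C^pp'\|f\|_p^p$. Since $(p')^{1/p}\approx p'$, we obtain \eqref{norm}. \qed

\section{Exponential sums}

In this section we prove Lemma \ref{relative}, and $p$ denotes a prime. We begin with a count obtained by Birch's differencing method.

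\begin{lemma}\label{gradient}
For $q\geq1$ and $b\in\Z^n$, the set $E=\{x\in Z_q^n:\nabla P(x)\equiv b\}$ has density $O(q^{-2c_0})$.
\end{lemma}

\begin{proof}
Let $\Delta_h$ be the difference operator and put $\Phi(h_1,\dots,h_{d-1})=\Delta_{h_1}\cdots\Delta_{h_{d-1}}\nabla P$. This map is multilinear, and $\Phi(h,\dots,h)=(d-1)!\,\nabla P(h)$. Its complex zero set is a cone which meets the diagonal in dimension $n-\cB(P)$, so it has codimension at least $\cB(P)$. It therefore contains $O(H^{n(d-1)-\cB(P)})$ points of $[H]^{n(d-1)}$.

Choose a positive integer $H\approx q^{1/(d-1)}$ so that $|\Phi|_\infty<q$ whenever all $|h_i|_\infty<H$. Let $h_1,\dots,h_{d-1}$ be independent, each the difference of two independent uniform elements of $\{1,\dots,H\}^n$. Then $\Phi\equiv0\pmod q$ with probability $O(H^{-\cB(P)})$.

Let $\eps$ be the density of $E$. By Cauchy--Schwarz, $E\cap(E-h_1)$ has expected density at least $\eps^2$. Iterating, the solution set of
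\[
\Delta_{h_1}\cdots\Delta_{h_{d-2}}(\nabla P-b)(x)\equiv0\pmod q
\]
has expected density at least $\eps^{2^{d-2}}$. This set is empty or a coset of the subgroup $\{x:\Phi(h_1,\dots,h_{d-2},x)\equiv0\}$. By Cauchy--Schwarz again, $h_{d-1}$ lies in a given subgroup with probability at least the density of that subgroup. Hence $\eps^{2^{d-2}}\lesssim q^{-\cB(P)/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{relative}]
Since $\nu$ is a product measure, the norm defining $\rho(q,m)$ factors over the primes. Let $p^a\|q$ and $p^b\|m$. The factor $\rho_p$ is $1$ if $b=0$. If $b\geq1$, the $p$-part of $\theta$ is $w/p^j$, where $j=a+b$ and $w\not\equiv0\pmod p$. We claim that
\begin{equation}\label{rhop}
\rho_p\lesssim p^{-1/2-r(c-3/2)},\qquad r=\lceil b/2\rceil.
\end{equation}
Multiplied by $p^{\gamma b}$ and summed over $b\geq1$, the right side is $O(p^{1-c+2\gamma})$. As $c-2\gamma>2$, the resulting Euler product converges and the lemma follows.

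If $a=0$, then $\rho_p=|\widehat\nu(w/p^b)|\lesssim p^{b(1-c)}$, which implies \eqref{rhop}. Let $a\geq1$, so that $2r\leq j$ and $j-r\geq a$. For locally constant $\psi$ we have
\begin{equation}\label{nup}
\fS_p\int\psi\,d\nu_p=\sum_{l\geq0}\ \sum_{t\in Z_{p^l}^*}\int_{\Z_p^n}\psi(x)e(tP(x)/p^l)\,dx.
\end{equation}
We also use a consequence of Taylor's formula. If $G\in\Z[x]$, $i\geq2r$, and $\nabla G(x_0)\not\equiv0\pmod{p^r}$, then
\begin{equation}\label{ns}
\int_{x_0+p^{i-r}\Z_p^n}e(G(x)/p^i)\,dx=0.
\end{equation}

Let $S$ be the set of $x\in\Z_p^n$ for which $\nabla P(x)$ is a multiple of $w$ modulo $p^r$. Let $B$ be a residue class modulo $p^{j-r}$ outside $S$, and take $\psi(x)=\1_B(x)e(w\cdot x/p^j)$ in \eqref{nup}. With $i=\max(l,j)$, the phase of a given term is $G/p^i$, where $G=p^{i-l}tP+p^{i-j}w\cdot x$. If $l<j$, then $\nabla G\equiv w\pmod p$. If $l\geq j$, then $\nabla G\not\equiv0\pmod{p^r}$ on $B$ by the definition of $S$. So every term vanishes by \eqref{ns}.

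The conditional expectation of $e(w\cdot x/p^j)$ given $x\bmod p^{j-r}$ is thus supported on $S$. Conditioning further on $x\bmod p^a$ does not increase its norm, and so $\rho_p^2\leq\nu_p(S)$.

Now take $\psi=\1_S$ in \eqref{nup}. By Lemma \ref{gradient} the Haar measure of $S$ is $O(p^{r-2cr})$, so the $p^{2r-1}$ terms with $l<2r$ contribute $O(p^{3r-1-2cr})$. For $l\geq2r$ the integral over the complement of $S$ vanishes by \eqref{ns}, and the term equals $F(t/p^l,0)$. These terms contribute $O(p^{2r-2cr})$. Hence $\nu_p(S)\lesssim p^{3r-1-2cr}$, which is \eqref{rhop}.
\end{proof}

\section{On the approximation}

We use a form of the sampling principle of \cite{MSW}. Give $\R^n\times Z_Q^n$ the product of Lebesgue measure and the uniform probability measure. The cells $(y+[0,Q)^n)\times\{y\bmod Q\}$, $y\in\Z^n$, partition this space and have measure one. Let $J_Qg$ equal $g(y)$ on the cell of $y$. Then $J_Q$ is an isometry on $\ell^2$, and $J_Q^*$ integrates over the cells.

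For a $Q$-periodic function $w$ and a compactly supported complex measure $\tau$, define the kernel $[w,\tau]_Q=w\cdot(\tau*\phi_Q)$ on $\Z^n$. Thus $K_N^{q,m}=[w_{q,m},\sigma_N]_{qm}$. Testing on point masses shows that
\begin{equation}\label{sample}
[w,\tau]_Q*g=J_Q^*\big((\tau\otimes w)*J_Qg\big).
\end{equation}
Writing $\|K\|_{\rm op}=\|\widehat K\|_\infty$, Plancherel's theorem gives
\begin{equation}\label{op}
\|[w,\tau]_Q\|_{\rm op}\leq\|\widehat w\|_\infty\|\widehat\tau\|_\infty.
\end{equation}
Since $J_Q^*$ is a positive contraction, \eqref{lac} also gives, for lacunary $(N_i)$,
\begin{equation}\label{opmax}
\big\|\sup_i|J_Q^*((\sigma_{N_i}\otimes w)*G)|\big\|_2\lesssim\|\widehat w\|_\infty\|G\|_2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{approx}]
We may assume that $N$ is large. Put $Y=N^\eta$ and
\[
U(x)=\sum_{\den u\leq Y}e(uP(x)),\qquad v(z)=\1_{[-1,1]^n}(z)\int_{-Y}^Ye(tP(z))\,dt,
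\]
and let $v_N=N^{-n}v(\cdot/N)$. Write $r(N)\omega_N(x)=\1_{[N]^n}(x)\int_0^1e(\alpha P(x))\,d\alpha$. The major arcs are disjoint and contribute exactly $N^{n-d}U(x)v_N(x)$. By Lemma \ref{birch},
\[
\|\fS\fJ\,\omega_N-Uv_N\|_{\rm op}\lesssim N^{-\delta}.
\]
We have $\widehat U(\theta)=\sum_{\den u\leq Y}F(u,\theta)$, which vanishes if $\den\theta>Y$. So $U=\sum_{m\leq Y}U_m$, where $U_m$ collects the frequencies with $\den(q\theta)=m$. Also $|U_m|\lesssim(qm)^n\leq Y^{2n}$.

The function $v$ is $O(Y)$, and it is $O(Y^2)$-Lipschitz on the cube. Hence $v_N-v_N*\phi_{qm}$ has norm $O(Y^4/N)$ in $\ell^1(\Z^n)$. Replacing $Uv_N$ by $\sum_{m\leq Y}[U_m,v_N]_{qm}$ thus costs $O(Y^{2n+5}/N)=O(N^{-1/2})$.

Finally, $\|\widehat v-\fJ\widehat\sigma\|_\infty\lesssim Y^{1-c}$. Since $\den(q\theta)=m$ implies $m\mid\den\theta$, we also have
\[
\sum_{m\leq Y}\|\widehat U_m-\fS\widehat w_{q,m}\|_\infty\lesssim\sum_m\ \sum_{l>Y;\,m\mid l}l^{1-c}\lesssim Y^{-\delta}
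\]
by the divisor bound. As $\sum_m\|\widehat w_{q,m}\|_\infty\lesssim1$, the lemma follows from \eqref{op}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Put $g_1=\chi_R*g$, so that
\begin{equation}\label{shift}
\|g_1(\cdot+y)-g_1\|_2\lesssim\min(1,|y|/R)\|g\|_2.
\end{equation}
Apply Lemma \ref{approx} with $q=1$. Summed over $2^k\geq R$, the errors contribute $O(R^{-\delta}\|g\|_2)$.

Regard $g_1^\sharp$ as a function on $\R^n\times Z_m^n$ which is constant in the second variable. By \eqref{shift}, $\|J_mg_1-g_1^\sharp\|_2\lesssim\min(1,m/R)\|g\|_2$. For $m\geq2$ the function $w_{1,m}$ has mean zero, so convolution with it annihilates $g_1^\sharp$. By \eqref{sample} and \eqref{opmax} these terms contribute
\[
\lesssim\sum_{m\geq2}m^{1-c}\min(1,m/R)\|g\|_2\lesssim R^{-\delta}\|g\|_2.
\]
For $m=1$, the value $(K_N^{1,1}*g_1)^\sharp(z)$ is the mean of $\sigma_N*g_1^\sharp$ over the unit cube containing $z$. It differs from $\sigma_N*g_1^\sharp(z)$ by at most $\sigma_N*o(z)$, where $o(z)=\sup_{|y|_\infty\leq1}|g_1^\sharp(z+y)-g_1^\sharp(z)|$. Since $\|o\|_2\lesssim\|g\|_2/R$, an application of \eqref{lac} finishes the proof.
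\end{proof}

\section{$\ell^2$ estimates}

The difficulty in Lemma \ref{weighted} is that the function being averaged changes with the scale. We handle this with the following case of a theorem of Christ and Kiselev (\cite{CK}, Theorem 1.1). If $S:L^p\to L^2$ is bounded and linear, $1\leq p<2$, and $(E_k)$ is an increasing sequence of sets, then
\begin{equation}\label{CK}
\big\|\sup_k|S(u\1_{E_k})|\big\|_2\lesssim_p\|S\|\,\|u\|_p.
\end{equation}

\begin{lemma}\label{vector}
Let $X$ be a finite set with the uniform probability measure, let $Y$ be a finite probability space, and let $T:L^2(X)\to L^2(Y)$ be linear. Let $0\leq G_{k_0}\leq\dots\leq G_h$ be bounded and compactly supported on $\R^n\times X$. Suppose that
\begin{equation}\label{frost}
\int_{|z-z_0|\leq t}G_k(z,a)\,dz\leq\Delta2^{\gamma k}t^{n-\gamma}\qquad(z_0\in\R^n,\ a\in X,\ 0<t\leq2^k).
\end{equation}
Then, for every $\eps>0$,
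\[
\big\|\max_k|\sigma_{2^k}*TG_k|\big\|^2_{L^2(\R^n\times Y)}\lesssim_\eps|X|^\eps\|T\|^2\Delta\|G_h\|_1.
\]
\end{lemma}

\begin{proof}
Put $b_l=G_l-G_{l-1}\geq0$, with $G_{k_0-1}=0$. Let $\psi_l$ be the normalized indicator of the ball of radius $2^{l-1}$, and let $H_k=\sum_{l\leq k}\psi_l*b_l$. For $l'\leq l$ we have $\psi_l*\psi_{l'}\lesssim2^{-ln}\1_{|z|\leq2^l}$. So \eqref{frost} gives
\begin{equation}\label{H}
\|H_h\|_2^2\leq2\sum_l\Big\langle b_l,\sum_{l'\leq l}\psi_l*\psi_{l'}*b_{l'}\Big\rangle\lesssim\Delta\|G_h\|_1.
\end{equation}

We first replace $G_k$ by $H_k$. For $l\leq k$, \eqref{sighat} gives
\[
|\widehat\sigma(2^k\xi)(1-\widehat\psi_l(\xi))|^2\lesssim2^{-2(k-l)/3}(1+|2^l\xi|^2)^{-1/3}.
\]
The last factor is the Fourier transform of $\Gamma_l=2^{-ln}\Gamma(2^{-l}\cdot)$, where the Bessel kernel $\Gamma$ satisfies $0\leq\Gamma(z)\lesssim|z|^{2/3-n}e^{-|z|}$. Since $\gamma<2/3$, summing \eqref{frost} over dyadic annuli gives $\Gamma_l*b_l\leq\Gamma_l*G_l\lesssim\Delta$. Therefore
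\[
\|\sigma_{2^k}*(b_l-\psi_l*b_l)\|_2^2\lesssim2^{-2(k-l)/3}\Delta\|b_l\|_1.
\]
By Young's inequality for sequences, $\sum_k\|\sigma_{2^k}*(G_k-H_k)\|_2^2\lesssim\Delta\|G_h\|_1$. After applying $T$ this is acceptable.

Next, $|\sigma_{2^k}*TH_k|\leq\sigma_{2^k}*H^*$, where $H^*=\max_k|TH_k|$. By \eqref{lac} and \eqref{H} it suffices to show, for each $z$, that
\[
\|H^*(z,\cdot)\|_2\lesssim_\eps|X|^{\eps/2}\|T\|\,\|H_h(z,\cdot)\|_2.
\]
The operator $Su=T\int_0^1u(\cdot,t)\,dt$ maps $L^p(X\times[0,1])$ to $L^2(Y)$ with norm at most $|X|^{1/p-1/2}\|T\|$. Take $u(a,t)=H_h(z,a)$ and $E_k=\{(a,t):tH_h(z,a)\leq H_k(z,a)\}$. These sets increase, and $S(u\1_{E_k})=TH_k(z,\cdot)$. Now use \eqref{CK} with $p$ close to $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weighted}]
Fix $m$, and put $Q=qm$ and $X=Z_m^n$. The function $J_Qg_k$ is supported on residues divisible by $q$. Put $G_k(z,a)=J_Qg_k(z,qa)$ for $a\in X$, so that $\|G_h\|_1=q^n\|g_h\|_1$.

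Condition \eqref{frost} holds with $\Delta\lesssim\Lambda Q^\gamma$. Indeed, if $t\geq Q$, the integral is at most $Q^n$ times the mass of $g_k$ on $O(1)$ grids of step $Q$ and length $\lfloor t/Q\rfloor$. If $t<Q$, we use $g_k\leq\Lambda2^{\gamma k}$, which is \eqref{spread} for a single point.

The set of $\theta$ with $\den(q\theta)=m$ is invariant under $q^{-1}\Z^n$. Hence in
\[
w_{q,m}(x-qa)=\int\sum_{\den(q\theta)=m}e(\theta\cdot(v-x+qa))\,d\nu(v)
\]
only $v\equiv x\pmod q$ contributes. In particular the expression vanishes if $W_q(x)=0$. Otherwise, for $u$ on $X$, we find
\[
Q^{-n}\sum_{a\in X}w_{q,m}(x-qa)u(a)=W_q(x)\,Tu(x),\qquad Tu(x)=\sum_{\den\zeta=m}\widehat u(\zeta)\,\lambda(x,\zeta),
\]
where $\lambda(x,\zeta)=\E_\nu[\,e(\zeta\cdot(v-x)/q)\mid v\equiv x\bmod q\,]$.

Let $Y=\{x\in Z_Q^n:W_q(x)>0\}$, with the probability measure $m^{-n}W_q$. Since $\lambda(x+qy,\zeta)=\lambda(x,\zeta)e(-\zeta\cdot y)$, Parseval's identity in $y\in Z_m^n$ gives
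\[
\|Tu\|_2^2=\sum_{\den\zeta=m}|\widehat u(\zeta)|^2\sum_{x\in Z_q^n}W_q(x)|\lambda(x,\zeta)|^2\leq\rho(q,m)^2\|u\|_2^2.
\]
By \eqref{sample}, $K^{q,m}_{2^k}*g_k(x)$ is $W_q(x)$ times the mean of $\sigma_{2^k}*TG_k(\cdot,x)$ over $x+[0,Q)^n$. Cauchy--Schwarz and Lemma \ref{vector}, with $\eps=\gamma/n$, now yield
\begin{align*}
\sum_x\frac{\max_k|K^{q,m}_{2^k}*g_k(x)|^2}{W_q(x)}&\leq q^{-n}\big\|\max_k|\sigma_{2^k}*TG_k|\big\|_2^2\\
&\lesssim m^{2\gamma}\rho(q,m)^2\Lambda q^\gamma\|g_h\|_1.
\end{align*}
Take square roots and sum over $m$ using Lemma \ref{relative}.
\end{proof}

\section{The reverse inequality on $\R^n$}

Here we prove Lemma \ref{reverse}. Choose a nonsingular real zero of $P$ of norm less than $1/4$, and a smooth bump $\chi\geq0$ supported close to it such that $\mu=\chi\sigma$ is a probability measure. Then $\mu$ is supported in $|z|\leq1/4$, and
\begin{equation}\label{mu}
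\mu(B(z,r))\lesssim r^{n-1},\qquad|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-1}.
\end{equation}
To see the second bound, write $\fJ\widehat\mu(\xi)=\int_\R\int\chi(z)e(tP(z)+\xi\cdot z)\,dz\,dt$. Expanding $\chi$ as a Fourier integral and using Lemma \ref{birch}, the inner integral is $O((1+|t|)^{-c})$. It also decays rapidly in $\xi$ when $|t|$ is less than a small multiple of $|\xi|$. Since $\mu\lesssim\sigma$, it suffices to prove the lemma for $G=\sup_k\mu_{2^k}*f$.

\subsection{Good levels}
For integers $m\geq0$ let $\Omega_m=\{Mf>2^m\}$. The weak type inequality for $M$ gives
\begin{equation}\label{omega}
|\Omega_{m+j}|\lesssim2^{-m-j}f(\{f>2^{m+j-1}\})\leq2^{-m-j}f(\Omega_m)\qquad(j\geq1).
\end{equation}
Put $\tau_x(m)=\lceil-\log_2\dist(x,\Omega_m^c)\rceil$, which is $+\infty$ for $x\notin\Omega_m$ and is nondecreasing in $m$. For $x\in\Omega_m$ define the integer
\[
\Psi_x(m)=\max_{0\leq i\leq m}\big\{i+9(m-i)-10(\tau_x(m)-\tau_x(i))\big\}.
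\]
Then $\Psi_x(0)=0$, $\Psi_x(m)\geq m$, and $\Psi_x(m+1)\leq\Psi_x(m)+9$. Put $u_x(m)=\lfloor(\Psi_x(m)-m)/20\rfloor$. We call $m$ \emph{good} for $x\in\Omega_m$ if $\Psi_x(m)\geq\Psi_x(i)$ for all $i\leq m$, and
\begin{equation}\label{good}
\tau_x(m+j)-\tau_x(m)\geq0.7j\qquad\text{for all }j>u_x(m).
\end{equation}

\begin{lemma}\label{levels}
The number of good levels for $x$ is $\gtrsim\#\{m\geq0:x\in\Omega_m\}$.
\end{lemma}

\begin{proof}
Let $x\in\Omega_0$, drop the subscript, and put $V=\max_m\Psi(m)$. There are at most $V+1$ levels $m$ with $x\in\Omega_m$. For integers $0\leq v\leq V$ let $m(v)$ be the least $m$ with $\Psi(m)\geq v$. Each $m(v)$ satisfies the first condition for being good, and the map $v\mapsto m(v)$ is at most $9$-to-one. So it suffices to show that $m(v)$ is good for a fixed proportion of the $v$.

Put $\lambda(v)=v-m(v)$ and $\widetilde\lambda(v)=\lambda(v)-v/4$. We have $0\leq\lambda(v)\leq v$ and $\lambda(v+1)\leq\lambda(v)+1$. If $m=m(v)$ is not good, then \eqref{good} fails for some $j>\lambda(v)/20$. For this $j$ we have $\Psi(m+j)\geq\Psi(m)+2j\geq v+2j$. Thus $m(v+2j)\leq m+j$, that is,
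\begin{equation}\label{jump}
\widetilde\lambda(v+2j)\geq\widetilde\lambda(v)+j/2.
\end{equation}

Call $v^*$ a peak if $\widetilde\lambda(v^*)\geq\widetilde\lambda(v)$ for all $v\geq v^*$. Let $v=v^*-b$, where $v^*$ is a peak and $0\leq b\leq\lambda(v^*)/41$. Then $\lambda(v)\geq40b$ and $\widetilde\lambda(v)\geq\widetilde\lambda(v^*)-b$. If $m(v)$ were not good, \eqref{jump} would hold with $j>2b$, contradicting that $v^*$ is a peak. So all these $m(v)$ are good.

The peaks, which include $V$, cut $\{0,\dots,V\}$ into blocks, each ending at its only peak. If $v_0$ is the first element of the block ending at $v^*$, then $\widetilde\lambda(v_0)\leq\widetilde\lambda(v^*)$, and hence $v^*-v_0\leq4\lambda(v^*)$. Thus a proportion at least $1/164$ of every block gives good levels.
\end{proof}

\subsection{Recovering the level}
Let $A\geq3$ be a large integer. Let $Z_m$ be the set of $z\in\Omega_m$ such that
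\begin{align}
\Psi_z(i)&\leq\Psi_z(m)+40&&(0\leq i\leq m),\label{past}\\
\Psi_z(m+j)&\leq\Psi_z(m)+20A-j/2&&(j\geq1,\ z\in\Omega_{m+j}).\label{future}
\end{align}
If $z\in Z_m\cap Z_{m+j}$, then $j\leq40A+80$. So the sets $Z_m$ have overlap $O(A)$.

Fix $m$. Consider pairs $(x,y)$, with the measure $f(x)\,dx\,d\mu(y)$, such that $m$ is good for $x$. Put $z=x+2^{-\tau_x(m)}y$ and $u=u_x(m)$. We call the pair \emph{typical} if
\begin{equation}\label{typical}
\tau_z(m+j)\geq\tau_x(m)+0.95j\ \text{ for all }j\geq A,\qquad\text{and}\qquad z\notin\Omega_{m+2u+A}.
\end{equation}

We claim that typical pairs have $z\in Z_m$. For $i\leq m$ we have $|\tau_z(i)-\tau_x(i)|\leq1$, and so $|\Psi_z(i)-\Psi_x(i)|\leq20$. This gives \eqref{past}. If $z\in\Omega_{m+j}$, then by definition
\[
\Psi_z(m+j)\leq\max\big\{\Psi_z(m)+9j-10(\tau_z(m+j)-\tau_z(m)),\ m+9j\big\}.
\]
The first entry is at most $\Psi_z(m)+10A-j/2$, by \eqref{typical} if $j\geq A$ and trivially if $j<A$. Since $j<2u+A$, the second entry is at most $m+20u+10A-j\leq\Psi_x(m)+10A-j$. This gives \eqref{future}.

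We next show that the atypical pairs have mass $O(2^{-A/20}f(\Omega_m))$. Let $S_k=\{x:\tau_x(m)=-k\}$ and $S_k^*=S_{k-1}\cup S_k\cup S_{k+1}$. The set $S_k^*$ contains all points within distance $2^{k-1}$ of $S_k$. By the definition of $\Omega_m$,
\begin{equation}\label{large}
f(B(x,r))\lesssim2^mr^n\qquad(x\in S_k,\ r\geq2^k).
\end{equation}

Suppose that $x\in S_k$ and that the first condition in \eqref{typical} fails for some $j\geq A$. Then the ball about $z$ of radius $2^{k-0.95j}$ lies in $\Omega_{m+j}\cap S_k^*$. Let $\psi$ be the normalized indicator of the ball of that radius about the origin. By \eqref{mu} and \eqref{large}, $(f\1_{S_k})*\mu_{2^k}*\psi\lesssim2^{m+0.95j}$. The mass of these pairs is at most the integral of this function over $\Omega_{m+j}\cap S_k^*$. Summing over $k$ and using \eqref{omega} gives $O(2^{-j/20}f(\Omega_m))$, which we sum over $j\geq A$.

For the second condition, let $f_{k,u}$ be the restriction of $f$ to those $x\in S_k$ for which $m$ is good and $u_x(m)=u$. Given such an $x$ and $r\leq2^k$, take the least $j>u$ with $0.7j\geq\log_2(2^k/r)$. By \eqref{good}, $\dist(x,\Omega_{m+j}^c)\leq2r$. Hence
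\[
f(B(x,r))\lesssim2^{m+j}r^n\lesssim2^{m+u}(2^k/r)^{10/7}r^n.
\]
By \eqref{mu}, $|\widehat\mu|^2$ is dominated by the Fourier transform of the Bessel kernel of order $2$, which is nonnegative and $O(|z|^{2-n}e^{-|z|})$. Since $10/7<2$, the last display and \eqref{large} give, as in the proof of Lemma \ref{vector},
\[
\|\mu_{2^k}*f_{k,u}\|_2^2\lesssim2^{m+u}\|f_{k,u}\|_1.
\]
This convolution is supported in $S_k^*$. For a given $u$, the pairs with $z\in\Omega_{m+2u+A}$ therefore have mass
\[
\lesssim\sum_k\big(2^{m+u}\|f_{k,u}\|_1\,|\Omega_{m+2u+A}\cap S_k^*|\big)^{1/2}\lesssim2^{-(u+A)/2}f(\Omega_m),
\]
by Cauchy--Schwarz and \eqref{omega}. Summing over $u\geq0$ completes the bound for the atypical pairs.

By Lemma \ref{levels}, the mass of all the pairs considered, summed over $m$, is $\gtrsim\sum_mf(\Omega_m)$. This sum is finite. Fixing $A$ large, the same lower bound holds for the typical pairs. The typical pairs at level $m$ have mass at most $\sum_k\int_{Z_m\cap S_k^*}\mu_{2^k}*f\leq3\int_{Z_m}G$. By the bounded overlap of the $Z_m$,
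\[
\int_{\Omega_0}G\gtrsim\sum_{m\geq0}f(\Omega_m)\geq\int f\log_2^+f.
\]
This proves Lemma \ref{reverse}. \qed

\section{Proof of Theorem \ref{weak}}

We work with periodic functions, regarded also as functions on $\widehat\Z^n$. The symbol $\E$ denotes the mean and $p$ denotes a prime. Functions with coprime periods are independent, and convolution with $\nu$ acts on their product factor by factor.

The function $\sigma_N*\phi_Q$ has mass $Q^{-n}$ on each residue class modulo $Q$. So at a frequency $\theta\in q^{-1}\Z^n$ the Fourier transform of $K_N^{q,m}$ equals $\widehat\nu(\theta)$ if $m=1$, and vanishes otherwise. By Lemma \ref{approx}, every $h$ with period $q\leq N^\eta$ satisfies
\begin{equation}\label{equi}
\|A_Nh-\nu*h\|_\infty\lesssim q^nN^{-\delta}\|h\|_\infty.
\end{equation}

\begin{lemma}\label{block}
Let $\beta>0$ be sufficiently small, $N\geq1/\beta$, and $p\geq N^{3n}$. There are a set $X\subset Z_p^n$ of density $\beta_X\in[\beta/2,2\beta]$ and functions $a,g\geq0$ on $Z_p^n$ such that:
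\begin{enumerate}
\item[(i)] $\E a+\E g\leq1+O(\beta^2)$ and $\|a\|_\infty+\|g\|_\infty\leq p^n$;
\item[(ii)] $a(x-y)\geq1$ whenever $x\notin X$ and $y\in[N]^n$;
\item[(iii)] $\nu*g\geq\1_X$;
\item[(iv)] $\nu*a\geq1-\beta_X$ outside a set of density at most $1/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing out the directions in which $P$ is constant, write $P=P_0\circ\pi$, where $\pi:\Z^n\to\Z^m$ is linear and onto and the partial derivatives of $P_0$ are linearly independent. The form $P_0$ is absolutely irreducible, since a factorization would give $\cB(P)\leq2$. Both properties persist modulo large primes.

Let $Y\subset Z_p^m$ be the set of nonsingular zeros of $P_0$. By the Lang--Weil estimate \cite{LW}, $|Y|=p^{m-1}(1+O(p^{-1/2}))$. For $h\neq0$ the polynomial $P_0(x+h)-P_0(x)$ is nonzero of degree $d-1$, hence coprime to $P_0$. So $|Y\cap(Y+h)|\lesssim p^{m-2}$. By Hensel's lemma, $\nu\{v:\pi v\equiv y\}=p^{1-m}/\fS_p$ for $y\in Y$.

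Let $H$ be maximal with $(2H+1)^m\leq\beta p$, so that $H\gtrsim N^2$. Choose $N'\lesssim N$ with $\pi([N]^n)\subset[N']^m$. Working modulo $p$, define
\begin{gather*}
X=\pi^{-1}(Y+[H]^m),\qquad X'=\pi^{-1}(Y+[H-N']^m),\\
a=1-\1_{X'}+\beta^2,\qquad g=\fS_p\,p^{m-1}\1_{[H]^m}\circ\pi.
\end{gather*}
Both boxes have $\beta p(1+O(\beta))$ elements. By the first two terms of inclusion--exclusion, $X$ and $X'$ have density $\beta+O(\beta^2)$. Also $\E g=\beta+O(\beta^2)$. This gives (i), while (ii) and (iii) follow from the definitions. Finally, $\nu*a$ has mean at least $1-\beta_X+\beta^2$, and variance $O(p^{-2})$ by \eqref{nuhat}. Chebyshev's inequality gives (iv).
\end{proof}

Let $L$ be a large integer and $\beta=1/L$. Form a tree of binary words, starting from the empty word, in which $v$ has children $v0$ and $v1$ unless it has $L$ ones or length $8L^2$. The number $K$ of internal nodes is at most $(8L^2+1)^{L+1}$. Number these nodes $1,\dots,K$ so that each $v$ comes after the nodes of the subtree at $v0$ and before those of the subtree at $v1$.

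Put $N_0=L$. Choose successively a prime $p_j\in[N_{j-1}^{3n},2N_{j-1}^{3n}]$ and put $N_j=p_j^{C_1}$, where $C_1$ is a large integer depending on $P$. Then $p_1\cdots p_j\leq p_j^2$. To the node $v$ with number $j$ attach the objects $X_v,\beta_v,a_v,g_v$ of Lemma \ref{block} for $N=N_{j-1}$ and $p=p_j$. Put $f_v=Z_v=1$ at the leaves, and at internal nodes put
\[
f_v=a_vf_{v0}+g_vf_{v1},\qquad Z_v=(1-\beta_v)Z_{v0}+\1_{X_v}Z_{v1}.
\]
Let $f$ be the function at the root. By (i) and independence,
\begin{equation}\label{size}
\E f\leq(1+O(\beta^2))^{8L^2}\lesssim1,\qquad\|f\|_\infty\leq p_K^{2n}\leq\exp\exp\exp(CL\log L).
\end{equation}
By induction $\E Z_v=1$ and $\Var Z_v\leq(1-\beta_v)^2+2\beta_v-\beta_v^2=1$.

Let $x$ avoid all the exceptional sets in (iv), whose union has density $O(1/L)$. By (iii), (iv), and induction, $\nu*f_v(x)\geq Z_v(x)$ for every $v$. Follow the path from the root which goes from $v$ to $v1$ if $x\in X_v$, and to $v0$ otherwise. Suppose that it takes the letter $1$ exactly $L$ times, at the nodes $v_1,\dots,v_L$, and let $j$ be the number of $v_L$.

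A node $v$ above $v_L$ at which the path takes the letter $0$ has number greater than $j$, and $x\notin X_v$. By (ii), $a_v\geq1$ on $x+[N_j]^n$. Expanding the recursion along the path, we find that on this cube
\[
f\geq h:=\sum_{i=1}^Lg_{v_1}\cdots g_{v_{i-1}}\,a_{v_i}\,f_{v_i0}.
\]
The function $h$ involves only nodes with numbers at most $j$. So its period is at most $p_j^2$, and $\|h\|_\infty\leq p_j^{2n+1}$. If $C_1$ is large, \eqref{equi} gives
\[
A_{N_j}f(x)\geq\nu*h(x)-1\geq\frac12\sum_{i=1}^LZ_{v_i0}(x)-1.
\]

Now let $x$ be random. Each step of the path takes the letter $1$ with conditional probability at least $1/(2L)$. By comparison with a binomial variable of mean $4L$, the path has $L$ ones with probability $1-O(1/L)$. Given the path, the variables $Z_{v_i0}$ depend on disjoint sets of nodes off the path. They are therefore independent, with mean $1$ and variance at most $1$, and their sum is at least $L/2$ with probability $1-O(1/L)$. Consequently
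\begin{equation}\label{big}
\max_{N\leq N_K}A_Nf>L/5\quad\text{on a set of density at least }1/2.
\end{equation}

Apply \eqref{orlicz} to $(5/L)f\1_{[R]^n}$ and let $R\to\infty$. By \eqref{size} and \eqref{big} we get $\varphi(\|f\|_\infty)\gtrsim L$. Given a large $t$, \eqref{size} allows us to take $L\approx\log\log\log t/\log\log\log\log t$ with $\|f\|_\infty\leq t$. This proves the theorem. \qed

\section{Proof of Theorem \ref{erg}}

(a) Calder\'on's transference argument \cite{Ca} applied to \eqref{LlogL} gives
\[
\int(\cA_*f-\alpha)_+\leq C\int|f|\log^+(C|f|/\alpha)\qquad(\alpha>0).
\]
So $\cA_*f$ is integrable. Applied to $f\1_{|f|>j}$ with $j\to\infty$, the same inequality reduces convergence to the case of bounded $f\geq0$. Then $r(N)\cA_Nf$ is nondecreasing and $r(N)\sim\fS\fJ N^{n-d}$, so it suffices to prove convergence along $N_i=\lfloor\lambda^i\rfloor$ for each $\lambda>1$.

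Use Lemma \ref{approx} with $q=1$, letting the kernels act through $T$. By the spectral theorem $\sum_i\|E_{N_i}^1f\|_2<\infty$. By \eqref{sample}, \eqref{opmax}, and transference,
\[
\big\|\sup_i|K_{N_i}^{1,m}f|\big\|_2\lesssim_\lambda m^{1-c}\|f\|_2.
\]
This is summable in $m$. It is therefore enough to prove that $K_{N_i}^{1,m}f$ converges almost everywhere, for fixed $m$ and for $f$ in a dense subspace of $L^2$.

If $f$ is invariant under $m\Z^n$, then $K_N^{1,m}f$ does not depend on $N$. If $f=h-h\circ T^y$ with $y\in m\Z^n$, then \eqref{op} and \eqref{sighat} give
\[
\|K_N^{1,m}f\|_2\lesssim\sup_\xi|\widehat\sigma(N\xi)(1-e(y\cdot\xi))|\,\|h\|_2\lesssim(|y|/N)^{1/3}\|h\|_2,
\]
which is summable along $(N_i)$. Functions of these two kinds span a dense subspace.

(b) Since $\cA_1f\geq f/r(1)$, the function $f$ is integrable, and we may assume $\int f<1$. For a point $w$ of the space put $F(y)=f(T^yw)\1_{[R]^n}(y)$. By Wiener's ergodic theorem \cite{Wi}, for almost every $w$ and all large $R$ the mean of $F$ on $[R]^n$ is less than $1$. Then $\{MF>1\}\subset[2R]^n$, and \eqref{local} gives
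\[
\sum_{y\in[2R]^n}\cA_*f(T^yw)\gtrsim\sum_{y\in[R]^n}\big(f\log^+(f/C)\big)(T^yw).
\]
Divide by $R^n$ and apply the ergodic theorem again to get $\int f\log^+(f/C)\lesssim\int\cA_*f$.

(c) We use Stein's maximal principle \cite{St61}. It says that a sequence of bounded translation invariant operators on $L^1$ of a compact abelian group has a maximal function of weak type $(1,1)$, provided that this maximal function is finite on a set of positive measure for every $f\in L^1$. By \eqref{size} and \eqref{big}, $\cA_*$ is not of weak type $(1,1)$ on $\widehat\Z^n$. \qed

\end{document}
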